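\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\bbr}{\mathbb R}
\newcommand{\lam}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Neumann eigenvalues and stable patterns in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\Delta u+\lam f(u)=0$ under the Neumann condition in a bounded Lipschitz domain of any shape, the model nonlinearity being $f(u)=u-u^3$. Let $0=\mu_0<\mu_1\le\cdots$ be the Neumann eigenvalues. We first prove that there are at least $2^{1+l/2}$ stable solutions whenever $C(k/l)^2\mu_l\le\lam<\mu_k$. Faster than quadratic growth anywhere in the spectrum therefore forces stable nonconstant solutions. We show that, up to a constant factor, no weaker spectral condition does so on a bounded range of $\lam$. Next we prove that for $C\mu_{k-1}\le\lam\le\mu_k/C$ there are exactly $3^k$ solutions, exactly $2^k$ of which are stable, and we find all Morse indices. As an application, we locate the secondary bifurcation that stabilizes the odd branch in any symmetric domain with $\mu_2/\mu_1$ large. The constants are independent of the domain, the dimension and the indices.
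\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\bbr^d$ be a bounded connected open set with Lipschitz boundary. We study the problem
\begin{equation}\label{eq}
\Delta u+\lam f(u)=0\quad\text{in }\Om,\qquad \partial_\nu u=0\quad\text{on }\partial\Om,
\end{equation}
with a parameter $\lam>0$. The standing assumption on $f$ is
\begin{equation}\label{f1}
f\in C^2(\bbr),\qquad uf(u)<0\ \text{ for large }|u|,\qquad f'\ne0\ \text{ on }Z:=f^{-1}(0).
\end{equation}
For the first two theorems we also require
\begin{equation}\label{f2}
f\text{ is odd},\qquad Z=\{-1,0,1\}.
\end{equation}
A stable nonconstant solution is called a \emph{pattern}. We ask which domains carry patterns, and how many.

\subsection{Background and earlier work}

Casten and Holland \cite{CH78} and Matano \cite{Ma79} proved that a convex domain carries no pattern. Matano also constructed patterns in dumbbells. Vegas \cite{V83} and Hale and Vegas \cite{HV84} explained their origin when the channel is thin: in a symmetric dumbbell, an unstable branch leaves $u=0$ and becomes stable at a secondary bifurcation. Morita \cite{Mo90} and Morita and Jimbo \cite{MJ92} reduced the dynamics to ordinary differential equations, using the gap in the Neumann spectrum that thin channels create. Kan \cite{K22} considered a one-dimensional limit problem for thin dumbbells, proved that each odd half-branch has exactly one secondary bifurcation, and computed the Morse indices along it. By a different method, Kohn and Sternberg \cite{KS89} obtained patterns for large $\lam$ from isolated local minimizers of perimeter. See \cite{N20} for nonexistence results in nonconvex domains and \cite{C26} for a recent account.

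These existence results start from chambers or an interface given in advance, and most of them concern a singular limit. In an arbitrary domain, the spectrum is known to give a negative criterion: all solutions are constant if $\lam$ is small compared with the first positive eigenvalue \cite{CHS78}.

We show that the spectrum alone also gives a positive criterion, and we find its optimal form up to constants. Inside a wide spectral gap, the spectrum even determines the number of solutions and their Morse indices.

\subsection{Main results}

Let $0=\mu_0<\mu_1\le\mu_2\le\cdots$ be the Neumann eigenvalues of $-\Delta$ in $\Om$, and put
\[
N(t):=\#\{j\ge0;\ \mu_j\le t\}.
\]
Solutions are bounded weak solutions; their values lie between $\min Z$ and $\max Z$. The Morse index $i(u)$ is the number of positive Neumann eigenvalues of $\Delta+\lam f'(u)$, and $u$ is nondegenerate if $0$ is not an eigenvalue. We call $u$ \emph{stable} if it minimizes the energy
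\[
\int_\Om\Big(\frac12|\nabla u|^2-\lam\int_0^uf\Big)dx
\]
among the $H^1$ functions uniformly close to $u$. Stability implies $i(u)=0$, and the converse holds for nondegenerate solutions. Let $S(\lam)\le\infty$ be the number of stable solutions. Under \eqref{f2}, the number of patterns is $S(\lam)-2$.

\begin{thm}\label{thm:low}
Assume \eqref{f1} and \eqref{f2}. There is $C\ge1$, depending only on $f$, such that in every domain
\begin{equation}\label{main}
\log_2S(\lam)\ \ge\ N(\mu)-C\sqrt{\frac{\mu}{\lam}}\,\big(N(\lam)-N(\mu)\big)
\qquad\text{for }0<\mu\le\lam/C.
\end{equation}
In particular, for integers $1\le l<k$,
\begin{equation}\label{crit}
4C^2\Big(\frac kl\Big)^2\mu_l\le\lam<\mu_k\quad\Longrightarrow\quad S(\lam)\ge2^{1+l/2}.
\end{equation}
\end{thm}

Suppose that $\Om$ has no pattern for $\lam<\mu_m$, and put $\alpha_k:=\min_{1\le l\le k}(k/l)^2\mu_l$. Then \eqref{crit} gives $\alpha_k\le\mu_k\le4C^2\alpha_k$ for $1\le k\le m$, and by construction
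\begin{equation}\label{adm}
0<\alpha_1\le\dots\le\alpha_m,\qquad \alpha_k/k^2\text{ is nonincreasing}.
\end{equation}
The next theorem is the converse. Thus \eqref{adm} characterizes, up to a constant factor, the finite spectra that are compatible with the absence of patterns on a bounded range of $\lam$.

\begin{thm}\label{thm:opt}
Assume \eqref{f1} and \eqref{f2}. For every sequence satisfying \eqref{adm} and every $\Lambda>0$, there is a polygon $\Om\subset\bbr^2$ such that
\[
\alpha_k/10\le\mu_k\le10\alpha_k\quad(1\le k\le m),\qquad S(\lam)=2\quad(0<\lam\le\Lambda).
\]
\end{thm}

When $N(\mu)=N(\lam)=k$, the bound \eqref{main} reads $S(\lam)\ge2^k$. Away from the ends of the gap we can count all solutions, and \eqref{f2} is no longer needed.

\begin{thm}\label{thm:gap}
Assume \eqref{f1}. There is $C>1$, depending only on $f$, with the following property. If $k\ge1$ and
\[
C\mu_{k-1}\le\lam\le\mu_k/C,
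\]
then \eqref{eq} has exactly $(\#Z)^k$ solutions. They are nondegenerate and can be labelled $u_\sigma$, $\sigma\in Z^k$, so that
\[
i(u_\sigma)=\#\{j;\ f'(\sigma_j)>0\}.
\]
For $f(u)=u-u^3$ there are thus exactly $3^k$ solutions, and $S(\lam)=2^k$.
\end{thm}

Consequently every bifurcation of \eqref{eq}, on any branch and in any domain, takes place within a factor $C$ of a Neumann eigenvalue.

Finally, let $f(u)=u-u^3$, let $\Om$ be invariant under $x_1\mapsto-x_1$, and suppose that $\mu_1$ has an eigenfunction odd in $x_1$. For $\lam>\mu_1$ there is a unique odd solution $u_\lam$ that is positive in $\Om_+:=\Om\cap\{x_1>0\}$, and it depends smoothly on $\lam$ (see Section~\ref{sec:sym}).

\begin{thm}\label{thm:sym}
There is an absolute constant $C$ such that, if $\mu_2\ge C^2\mu_1$ in this setting, the following hold for some $\lam^*$ with
$\frac32\mu_1\le\lam^*\le\frac32\mu_1(1+C\mu_1/\mu_2)$.
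\begin{enumerate}[(i)]
\item $u_\lam$ is nondegenerate with $i(u_\lam)=1$ for $\mu_1<\lam<\lam^*$.
\item $u_\lam$ is nondegenerate and stable for $\lam^*<\lam\le\mu_2/C$.
\item A second $C^1$ curve of solutions crosses the odd branch at $(\lam^*,u_{\lam^*})$.
\end{enumerate}
\end{thm}

\begin{remk}
Theorem~\ref{thm:low} does not require a gap between consecutive eigenvalues. It applies, for example, if $\mu_j$ is comparable to $j^p$ with $p>2$ over a long enough range of $j$.

Combined with \cite{CH78,Ma79}, it gives $\mu_k\le C(k/l)^2\mu_l$ in smooth convex domains, with $C$ absolute. For $l=1$ this is due to Liu \cite{Liu14}. A bound for consecutive ratios depending on $d$ is in \cite{F24}, and sharp bounds for low indices are in \cite{TZ26}.

Theorem~\ref{thm:sym} shows that the stabilization found in \cite{V83,K22} needs no channel. It is limited to $\lam\le\mu_2/C$, whereas \cite{K22} treats the limit problem for all $\lam$. We have not tried to optimize any of the constants $C$.
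\end{remk}

The proof of Theorem~\ref{thm:low} rests on an alternative. A set with a Dirichlet eigenvalue at most $\mu$ either supports a subsolution, or can be cut into about $\sqrt{\lam/\mu}$ pieces, each with an eigenvalue at most $\lam$. Subsolutions with disjoint supports can be assigned the phases $\pm1$ independently, and this produces the stable solutions. The obstacle is to find enough disjoint sets to begin with. Higher-order Cheeger inequalities \cite{LOT14,Li26} provide such sets, but with a loss that grows with their number and cannot be removed in general. We prove a substitute in which the loss is a fixed constant and the number of missing sets is controlled by the growth of $N$. Related decompositions of graphs under a gap assumption appear in \cite{OT14,Ku16}.

Section~\ref{sec:pre} introduces the counting functions and the subsolutions. The alternative is proved in Section~\ref{sec:split}, and the disjoint sets are constructed in Section~\ref{sec:loc}. Sections~\ref{sec:p12} and \ref{sec:p34} contain the proofs of the theorems. Two routine lemmas are proved in the appendix.

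\section{Preliminaries}\label{sec:pre}

Sets are measurable and are identified up to null sets. Integrals are over $\Om$ unless indicated, $\|\cdot\|$ is the $L^2$ norm, and $\cR(\psi):=\|\nabla\psi\|^2/\|\psi\|^2$. Functions are called \emph{disjoint} if their pairwise products vanish. Except in Section~\ref{sec:comb}, the positive constants $c,C$ depend only on $f$. We assume \eqref{f1} and \eqref{f2} until the end of Section~\ref{sec:p12}.

We use the following qualitative facts, obtained from \cite[Chapter~8]{GT} by flattening the boundary and reflecting. Neumann eigenfunctions are bounded, and the Neumann resolvent $(1-\Delta)^{-1}$ is compact on $L^\infty(\Om)$. The strong maximum principle holds in this form: a nonzero $z\ge0$ in $H^1(\Om)$ that is a weak Neumann supersolution of $-\Delta z+Mz=0$, with $M>0$, has a positive essential infimum.

Testing \eqref{eq} with $u-\bar u$, where $\bar u$ is the mean of $u$, gives
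\begin{equation}\label{poin}
\|\nabla u\|^2\le\lam\Big(\max_{[-1,1]}f'\Big)\|u-\bar u\|^2.
\end{equation}

\subsection{Counting functions}

For $U\subset\Om$ put
\[
H(U):=\{\psi\in H^1(\Om);\ \psi=0\text{ a.e. in }\Om\setminus U\}.
\]
This is a closed subspace of $H^1(\Om)$, so the form $\|\nabla\psi\|^2$ on $H(U)$ has discrete spectrum. Let $N(t,U)$ be the number of its eigenvalues in $[0,t]$. Equivalently, $N(t,U)$ is the largest dimension of a subspace of $H(U)$ on which $\cR\le t$. Let $P(t,U)$ be the largest number of disjoint nonzero functions in $H(U)$ with $\cR\le t$. We have $N(t,\Om)=N(t)$, and we write $P(t):=P(t,\Om)$.

\begin{lem}\label{lem:count}
Both $N(t,U)$ and $P(t,U)$ are nondecreasing in $t$ and $U$, and are superadditive over disjoint sets. Moreover,
\[
\min\{N(t,U),2\}\le P(t,U)\le N(t,U).
\]
\end{lem}

\begin{proof}
Disjoint functions are orthogonal in $L^2$, and so are their gradients. The only assertion that needs more is that $N\ge2$ implies $P\ge2$. Take two orthogonal eigenfunctions with eigenvalues at most $t$. If one changes sign, its positive and negative parts satisfy $\cR\le t$. If neither does, they are disjoint.
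\end{proof}

\subsection{Localized subsolutions}

We pass to the unknown $w=(1+u)/2$ and set
\[
g(w):=\tfrac12f(2w-1),\qquad W(w):=-\int_0^wg,\qquad
E(w):=\int\Big(\frac12|\nabla w|^2+\lam W(w)\Big).
\]
Then $g(1-w)=-g(w)$, and $W\ge0$ vanishes exactly at $0$ and $1$. Let $L\ge1$ be a Lipschitz constant of $g$ on $[0,1]$. Since $g<0$ on $(0,1/2)$ and $g'(0)<0$,
\begin{equation}\label{g}
g(w)\le L(w-\tfrac12)_+,\qquad wg(w)\le-cw^2+C(w-\tfrac18)_+^2\qquad(0\le w\le1).
\end{equation}

Put $\cK(U):=\{w\in H(U);\ 0\le w\le1\}$. A function $w\in\cK(\Om)$ is a \emph{$\lam$-subsolution} if
\[
E'(w)\zeta=\int\big(\nabla w\cdot\nabla\zeta-\lam g(w)\zeta\big)\le0
\qquad\text{for all }0\le\zeta\in H^1(\Om).
\]
It is a \emph{$\lam$-bump in $U$} if, in addition, $w\in H(U)$ and $|\{w>1/2\}|>0$. Let $s(\lam)$ be the largest number of disjoint $\lam$-bumps in $\Om$. The constant $1$ shows that $s(\lam)\ge1$, and \eqref{cac} below, with $\phi=1$, shows that $s(\lam)\le N(L\lam)$.

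The next two lemmas are proved in Appendix~\ref{app}.

\begin{lem}\label{lem:sub}
\begin{enumerate}[(i)]
\item The maximum of two $\lam$-subsolutions is a $\lam$-subsolution.
\item If $w\in\cK(U)$ and $E'(w)$ vanishes on $H(U)$, then $w$ is a $\lam$-subsolution.
\item Let $w$ be a $\lam$-subsolution, $0\le t\le1/2$ and $h=(w-t)_+$. For $\phi\in H^1\cap L^\infty$,
\begin{equation}\label{cac}
\|\nabla(h\phi)\|^2\le\|h\nabla\phi\|^2+\lam\int g(w)h\phi^2
\le\|h\nabla\phi\|^2+L\lam\|h\phi\|^2.
\end{equation}
\end{enumerate}
\end{lem}

For $v\in\cK(U)$, define $Tv\in H(U)$ by
\begin{equation}\label{T}
\int\big(\nabla Tv\cdot\nabla\zeta+L\lam\,(Tv)\zeta\big)=\lam\int\big(Lv+g(v)\big)\zeta
\qquad(\zeta\in H(U)).
\end{equation}

\begin{lem}\label{lem:T}
\begin{enumerate}[(i)]
\item $T$ maps $\cK(U)$ into itself and preserves order. If $E'(v)\zeta\ge0$ (resp.\ $\le0$) for all bounded $0\le\zeta\in H(U)$, then $Tv\le v$ (resp.\ $Tv\ge v$).
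\item $E\le E(v)$ on the segment from $v$ to $Tv$, and $E(Tv)<E(v)$ unless $Tv=v$.
\end{enumerate}
\end{lem}

Bumps produce stable solutions by the classical method of ordered sub- and supersolutions; compare \cite{Ma79}.

\begin{lem}\label{lem:S}
$S(\lam)\ge2^{s(\lam)}$.
\end{lem}

\begin{proof}
Let $w_1,\dots,w_s$ be disjoint $\lam$-bumps. For a nonempty proper subset $J$ of $\{1,\dots,s\}$, put
\[
\underline w:=\max_{j\in J}w_j,\qquad\overline w:=1-\max_{j\notin J}w_j.
\]
These are a subsolution and a supersolution, and $\underline w\le\overline w$. Let $w_J$ minimize $E$ on the order interval between them. By Lemma~\ref{lem:T} with $U=\Om$, the map $T$ preserves this interval and $Tw_J=w_J$. Thus $w_J$ is a solution.

The strong maximum principle gives $0<w_J<1$, so $w_J$ differs from both $\underline w$ and $\overline w$. The same principle then bounds $w_J-\underline w$ and $\overline w-w_J$ below by positive constants. Hence $w_J$ is stable.

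On $\{w_j>1/2\}$ we have $w_J>1/2$ if $j\in J$, and $w_J<1/2$ otherwise. The $2^s-2$ solutions $w_J$ are therefore distinct and nonconstant. The constants $0$ and $1$ complete the count.
\end{proof}

\section{Splitting of sets without bumps}\label{sec:split}

The alternative mentioned in the introduction is the following.

\begin{prop}\label{prop:split}
There is $c_0\in(0,1]$, depending only on $f$, with the following property. Let $0<\mu\le\lam$ and $N(\mu,U)\ge1$. If there is no $\lam$-bump in $U$, then
\[
P(\lam,U)\ge c_0\sqrt{\lam/\mu}.
\]
\end{prop}

In this section we assume these hypotheses and put $\vep:=\sqrt{\mu/\lam}\le1$. We begin by choosing a good level of a test function, as in the proof of Cheeger's inequality.

\begin{lem}\label{lem:level}
There is $w_*\in\cK(U)$ such that $V:=|\{w_*=1\}|>0$ and $E(w_*)\le C\vep\lam V$.
\end{lem}

\begin{proof}
Take $\psi\in H(U)\setminus\{0\}$ with $\cR(\psi)\le\mu$. For $t>0$ put
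\[
w_t:=\min\big\{1,\big(1+\vep^{-1}\log(\psi^2/t)\big)_+\big\},
\]
with $w_t=0$ where $\psi=0$. Then $w_t\in\cK(U)$ and $\{w_t=1\}=\{\psi^2\ge t\}$. Also, $0<w_t<1$ exactly where $\psi^2<t<e^\vep\psi^2$. Fubini's theorem gives
\begin{align*}
\int_0^\infty E(w_t)\,dt
&\le(e^\vep-1)\Big(\frac2{\vep^2}\|\nabla\psi\|^2+\lam\max_{[0,1]}W\,\|\psi\|^2\Big)\\
&\le C\vep\lam\|\psi\|^2=C\vep\lam\int_0^\infty|\{w_t=1\}|\,dt.
\end{align*}
Hence some $w_t$ has the required properties.
\end{proof}

In the absence of a bump, the phase $\{w_*=1\}$ can be removed monotonically without raising the energy.

\begin{lem}\label{lem:path}
There is a pointwise nonincreasing, $L^2$-continuous path in $\cK(U)$ that starts at some $v_0\ge w_*$, ends at $0$, and satisfies $E\le E(w_*)$ throughout.
\end{lem}

\begin{proof}
Let $v_0$ minimize $E$ on $\{w\in\cK(U);\ w\ge w_*\}$. For bounded $0\le\zeta\in H(U)$ and $t>0$,
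\[
E(v_0)\le E(\min\{v_0+t\zeta,1\})\le E(v_0+t\zeta),
\]
so $E'(v_0)\zeta\ge0$. By Lemma~\ref{lem:T}, the sequence $v_n:=T^nv_0$ is nonincreasing, and $E\le E(v_0)\le E(w_*)$ on the polygonal line through $v_0,v_1,\dots$.

The sequence converges to some $v_\infty$, weakly in $H^1$ and strongly in $L^2$. By \eqref{T}, $E'(v_\infty)$ vanishes on $H(U)$. Thus $v_\infty$ is a $\lam$-subsolution. It is not a bump, so $v_\infty\le1/2$, and
\[
\|\nabla v_\infty\|^2=\lam\int g(v_\infty)v_\infty\le0.
\]
Hence $v_\infty$ is constant. The only constant in $H(U)$ is $0$, since otherwise $1$ would be a bump in $U$. Adding the endpoint $0$ to the polygonal line gives the path.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Fix a nondecreasing Lipschitz function $\vartheta$ on $[0,1]$, equal to $0$ on $[0,1/8]$ and to $1$ on $[7/8,1]$. For $0\le b\le a\le1$,
\begin{equation}\label{theta}
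\vartheta(a)-\vartheta(b)\le16(a-b-\tfrac12)_+^2+C\big(W(a)+W(b)\big).
\end{equation}
Indeed, the last term is at least $1$ if $a$ or $b$ lies in $[1/8,7/8]$. Otherwise either the left side vanishes or $a-b\ge3/4$.

Along the path of Lemma~\ref{lem:path}, $\int\vartheta(w)$ decreases continuously from a value at least $V$ to $0$. For any integer $m\ge1$ we can therefore choose points $y_0\ge\dots\ge y_m$ of the path with
\[
\int\big(\vartheta(y_{i-1})-\vartheta(y_i)\big)\ge V/m\qquad(1\le i\le m).
\]
The functions $\psi_i:=(y_{i-1}-y_i-1/2)_+$ belong to $H(U)$. They are disjoint, because the differences $y_{i-1}-y_i$ are nonnegative and have sum at most $1$. By \eqref{theta} and the energy bound,
\[
16\|\psi_i\|^2\ge V/m-C\vep V,\qquad\|\nabla\psi_i\|^2\le C\vep\lam V.
\]
If $m\le c/\vep$ with $c$ small, then $\psi_i\ne0$ and $\cR(\psi_i)\le Cm\vep\lam\le\lam$. Since also $P(\lam,U)\ge1$, we obtain
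$P(\lam,U)\ge\max\{1,\lfloor c/\vep\rfloor\}\ge c/(2\vep)$.
\end{proof}

\section{Localization of eigenfunctions}\label{sec:loc}

We next compare the two counting functions.

\begin{prop}\label{prop:loc}
There is a constant $K\ge4$, independent of $\Om$ and $d$, such that
\begin{equation}\label{loc}
N(\mu)\le\frac1KN(K\mu)+\Big(1-\frac1K\Big)P(K\mu)\qquad\text{for all }\mu>0.
\end{equation}
\end{prop}

The first lemma finds half of the desired number of disjoint functions when $N$ grows slowly. Its proof uses the spectral embedding and cutoffs of Lee, Oveis Gharan and Trevisan \cite{LOT14}, the tensor power argument of Welch \cite{W74}, and ball growing as in Leighton and Rao \cite{LR99}.

\begin{lem}\label{lem:half}
There is an absolute constant $C_1$ with the following property. Let $n\ge1$ be an integer, $D\ge2$, $\mu>0$ and $\mu':=C_1(\log D)^2\mu$. If $N(\mu,U)\ge n$ and $N(\mu',U)\le Dn$, then $P(\mu',U)\ge n/2$.
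\end{lem}

\begin{proof}
Let $F:\Om\to\bbr^n$ have as components the first $n$ orthonormal eigenfunctions in $H(U)$, so that $\|\nabla F\|^2\le n\mu$. Let $\mathbb P$ be the space of lines through $0$ in $\bbr^n$, with the metric $\varrho$ given by the sine of the angle. Let $\gamma$ be the image of the measure $|F|^2dx$ under $x\mapsto[F(x)]\in\mathbb P$. Orthonormality gives
\begin{equation}\label{iso}
\gamma(\mathbb P)=n,\qquad\int_{\mathbb P}\big(1-\varrho(p,p')^2\big)\,d\gamma(p')=1\quad(p\in\mathbb P).
\end{equation}
In particular, every open ball $B(p,1/4)$ has measure at most $16/15$.

\emph{Step 1.} We claim that every Borel set $A\subset\mathbb P$ with $\gamma(A)\ge n/8$ contains a point $p$ with
\begin{equation}\label{ball}
\gamma\big(A\cap B(p,1/8)\big)\ge\frac1{64D}.
\end{equation}
Choose an integer $q\le C\log D$ with $(63/64)^{q-1}\le1/(64D)$. Write $F=|F|\omega$ and put $G:=|F|\,\omega^{\otimes q}$, with $G=0$ where $F=0$. The components of $G$ belong to $H(U)$, and where $F\neq0$,
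\[
|\nabla G|^2=\big|\nabla|F|\big|^2+q|F|^2|\nabla\omega|^2\le q|\nabla F|^2.
\]
Let $\Pi$ project each component onto the eigenfunctions in $H(U)$ with eigenvalue at most $16q\mu$. Then $\|G-\Pi G\|^2\le n/16$. For large $C_1$ we have $16q\mu\le\mu'$. Hence $\Pi G$ takes its values in a subspace $Y$ of $(\bbr^n)^{\otimes q}$ of dimension at most $Dn$.

Consider the matrix $M:=\int_{\{[F]\in A\}}G\otimes G\,dx$. If $\pi_Y$ is the orthogonal projection onto $Y$, then
\[
\operatorname{tr}(\pi_YM)=\int_{\{[F]\in A\}}|\pi_YG|^2\ge\gamma(A)-\frac n{16}\ge\frac{\gamma(A)}2.
\]
The Cauchy--Schwarz inequality for matrices yields
\[
\iint_{A\times A}(1-\varrho^2)^q\,d\gamma\,d\gamma=\operatorname{tr}M^2
\ge\frac{\gamma(A)^2}{4Dn}\ge\frac{\gamma(A)}{32D}.
\]
By \eqref{iso}, the pairs with $\varrho\ge1/8$ contribute at most $(63/64)^{q-1}\gamma(A)\le\gamma(A)/(64D)$. This proves the claim.

\emph{Step 2.} Choose an integer $\ell\le C\log D$ with $(8/7)^\ell>128D$, and put $\tau:=1/(8\ell)$. Start with $A=\mathbb P$. As long as $\gamma(A)\ge n/8$, take $p$ as in \eqref{ball}. Since $\gamma(B(p,1/4))<2$, there is $r=1/8+j\tau$ with $0\le j<\ell$ such that
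\[
\gamma\big(A\cap B(p,r+\tau)\big)\le\tfrac87\,\gamma\big(A\cap B(p,r)\big).
\]
Record the set $A\cap B(p,r)$, and replace $A$ by $A\setminus B(p,r+\tau)$. By \eqref{ball} the process stops. The recorded sets $A_i$ are at mutual distance at least $\tau$, and
\[
0<\gamma(A_i)\le\frac{16}{15},\qquad\sum_i\gamma(A_i)\ge\frac{49}{64}n.
\]

Put $\psi_i:=|F|\,\big(1-2\varrho([F],A_i)/\tau\big)_+$. These functions belong to $H(U)$ and are disjoint. They satisfy $\|\psi_i\|^2\ge\gamma(A_i)$ and $|\nabla\psi_i|\le3\tau^{-1}|\nabla F|$. By disjointness, $\sum_i\|\nabla\psi_i\|^2\le9\tau^{-2}n\mu$. The sets $A_i$ with $\cR(\psi_i)>72\tau^{-2}\mu$ therefore have total measure at most $n/8$. The number of remaining indices is at least $\frac{15}{16}\cdot\frac{41}{64}n>n/2$. Finally, $72\tau^{-2}\mu\le\mu'$ for large $C_1$.
\end{proof}

To improve on the factor $1/2$, we first remove the pieces that cannot be split. The \emph{core} of a $\kappa$-bump $w$ is the set $\{w>1/8\}$. By \eqref{cac} with $\phi=1$,
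\begin{equation}\label{core}
P(L\kappa,\{w>1/8\})\ge1.
\end{equation}
We call $w$ \emph{simple} if $N(2L\kappa,\{w>1/8\})=1$. The next lemma says that removing simple cores costs one eigenvalue each, and only one constant factor in total.

\begin{lem}\label{lem:remove}
There is $C_2$, depending only on $f$, with the following property. Let $w_1,\dots,w_a$ be simple $\kappa$-bumps with disjoint cores $U_1,\dots,U_a$, and put $U:=\Om\setminus\bigcup_jU_j$. If $\kappa\ge C_2\mu>0$, then
\[
N(C_2\mu,U)\ge N(\mu)-a.
\]
\end{lem}

\begin{proof}
We may assume $a\ge1$. Put $h_j:=(w_j-1/8)_+$, and let $e_j$ be the first eigenfunction in $H(U_j)$. In the span of the first $N(\mu)$ Neumann eigenfunctions, consider the subspace $X$ defined by $\int h_j\phi\,e_j=0$ for all $j$. Its dimension is at least $N(\mu)-a$.

Let $\phi\in X$. Simplicity gives $\|\nabla(h_j\phi)\|^2\ge2L\kappa\|h_j\phi\|^2$. By \eqref{cac}, it follows that $L\kappa\|h_j\phi\|^2\le\|h_j\nabla\phi\|^2$. The function $w:=\max_jw_j$ is a $\kappa$-subsolution, and $(w-1/8)_+=\sum_jh_j$ because the cores are disjoint. Summing over $j$, we get
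\[
L\kappa\|(w-\tfrac18)_+\phi\|^2\le\|\nabla\phi\|^2.
\]
Now apply the first inequality of \eqref{cac} to $w$ with $t=0$, and use \eqref{g}. This gives
\begin{equation}\label{wphi}
\|\nabla(w\phi)\|^2+c\kappa\|w\phi\|^2\le C\|\nabla\phi\|^2\le C\mu\|\phi\|^2.
\end{equation}

The function $\tilde\phi:=(1-8w)_+\phi$ belongs to $H(U)$, and
\[
|\phi-\tilde\phi|\le8|w\phi|,\qquad|\nabla\tilde\phi|\le9|\nabla\phi|+8|\nabla(w\phi)|.
\]
If $\kappa/\mu$ is large, \eqref{wphi} gives $\|\tilde\phi\|\ge\|\phi\|/2$ and $\|\nabla\tilde\phi\|^2\le C\mu\|\phi\|^2$. Thus the linear map $\phi\mapsto\tilde\phi$ is injective on $X$, and $\cR\le C\mu$ on its image.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
Put $\kappa:=K\mu/(2L)$ and $\mu':=C_1C_2(\log K)^2\mu$. Fix $K\ge4$ so large that $\kappa\ge C_2\mu$ and $\kappa\ge4c_0^{-2}\mu'$. We may assume
\begin{equation}\label{defect}
P(K\mu)<N(\mu),
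\end{equation}
since otherwise \eqref{loc} is obvious.

Choose as many simple $\kappa$-bumps with disjoint cores as possible. Let $a\ge0$ be their number and $U$ the complement of their cores. By \eqref{core}, $a\le P(K\mu)$, so $n:=N(\mu)-a\ge1$. Lemmas~\ref{lem:remove} and \ref{lem:count} give
\[
N(C_2\mu,U)\ge n,\qquad N(\mu',U)\le N(K\mu,U)\le N(K\mu)-a.
\]

Suppose that $N(K\mu)-a\le Kn$. Lemma~\ref{lem:half} with $D=K$ then provides at least $n/2$ disjoint sets $V_i\subset U$ with $N(\mu',V_i)\ge1$. We claim that $P(K\mu,V_i)\ge2$ for each $i$. If there is no $\kappa$-bump in $V_i$, this follows from Proposition~\ref{prop:split}. If there is one, it is not simple, by the maximality of $a$. Then $N(K\mu,V_i)\ge2$, and Lemma~\ref{lem:count} gives the claim. It follows that $P(K\mu)\ge a+n=N(\mu)$, contrary to \eqref{defect}.

Therefore $N(K\mu)-a>Kn$, and so
\[
N(K\mu)>KN(\mu)-(K-1)a\ge KN(\mu)-(K-1)P(K\mu).\qedhere
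\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:low} and \ref{thm:opt}}\label{sec:p12}

\subsection{The number of stable solutions}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Put $s:=s(\lam)$ and $D(t):=N(t)-s$. By Lemma~\ref{lem:S}, it suffices to bound $D(\mu)$ from above. We may assume $D(\mu)>0$, so that $D>0$ on $[\mu,\lam]$.

Let $0<t\le c_0^2\lam$ and $m:=c_0\sqrt{\lam/t}\ge1$. There are $P(t)$ disjoint sets $U_i$ with $N(t,U_i)\ge1$. Let $b\le s$ be the number of those that contain a $\lam$-bump. Applying Proposition~\ref{prop:split} to the others, we find
\[
N(\lam)\ge b+m(P(t)-b)\ge s+m(P(t)-s).
\]
Thus $P(t)-s\le c_0^{-1}\sqrt{t/\lam}\,D(\lam)$. Together with \eqref{loc}, this gives
\[
\frac{D(t)}{\sqrt t}\le\frac1{\sqrt K}\,\frac{D(Kt)}{\sqrt{Kt}}+\frac{\sqrt K}{c_0}\,\frac{D(\lam)}{\sqrt\lam}
\qquad(\mu\le t\le c_0^2\lam/K).
\]
For $c_0^2\lam/K<t\le\lam$, the last term alone bounds $D(t)/\sqrt t$, since $D$ is nondecreasing. We take the supremum over $t\in[\mu,\lam]$ and use $K\ge4$ to absorb the first term. The result is
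\[
D(\mu)\le\theta D(\lam),\qquad\theta:=\frac{2\sqrt K}{c_0}\sqrt{\frac\mu\lam}.
\]
If $\lam/\mu$ is so large that $\theta\le1/2$, then
\[
D(\mu)\le2\theta\big(D(\lam)-D(\mu)\big)=2\theta\big(N(\lam)-N(\mu)\big),
\]
which proves \eqref{main}.

For \eqref{crit}, take $\mu=\mu_l$. Then $N(\mu)\ge l+1$, $N(\lam)\le k$ and $C\sqrt{\mu/\lam}\le l/(2k)$.
\end{proof}

\subsection{Domains without patterns}\label{sec:comb}

The polygon of Theorem~\ref{thm:opt} will be a small square with thin teeth. In this subsection, constants may depend on all data except the width $\vep$ of the teeth. Put $\xi_k:=\sqrt{\alpha_k}$.

\begin{lem}\label{lem:teeth}
There is $J\subset\{1,\dots,m\}$ such that, for $1\le k\le m$, the $k$-th smallest of the numbers $(2i-1)\xi_j$ $(i\ge1,\ j\in J)$, counted with multiplicity, lies in $[\xi_k/2,3\xi_k]$.
\end{lem}

\begin{proof}
Put $r_k:=k/\xi_k$ and $r_0:=0$. By \eqref{adm}, $0\le r_k-r_{k-1}\le1/\xi_k\le r_k$. We define $J$ and $\Sigma_k:=\sum_{j\in J,\,j\le k}1/\xi_j$ recursively, putting $k$ in $J$ exactly when $\Sigma_{k-1}<r_k$. By induction, $r_k\le\Sigma_k\le2r_k$.

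If $\xi_j\le t$, the number of $i$ with $(2i-1)\xi_j\le t$ lies between $t/(3\xi_j)$ and $t/\xi_j$. Hence the total count up to $t$ is at most $t\Sigma_k<k$ when $t<\xi_k/2$. It is at least $\xi_k\Sigma_k\ge k$ when $t=3\xi_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $B:=(0,b)\times(-b,0)$, where
\[
\pi^2/b^2>\max\Big\{10\alpha_m,\ \Lambda\max_{[-1,1]}f'\Big\}.
\]
For $j\in J$ choose distinct $a_j\in(0,b)$, and put $\ell_j:=\pi/(2\xi_j)$, $I_j:=(a_j,a_j+\vep)$ and $R_j:=I_j\times[0,\ell_j)$. Let $\Om_\vep:=B\cup\bigcup_jR_j$. We write $\phi_R$ for the mean of $\phi$ over $R$, and $\phi^j(x,y):=\phi(a_j+\vep x,y)$ on $(0,1)\times(0,\ell_j)$. The trace embedding of $H^1(B)$ into $L^4(\partial B)$ gives
\begin{equation}\label{trace}
\Big|\frac1\vep\int_{I_j}\phi(x,0)\,dx-\phi_B\Big|\le C\vep^{-1/4}\|\nabla\phi\|_{L^2(B)}.
\end{equation}
All limits below are taken along subsequences as $\vep\to0$.

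\emph{Step 1: the spectrum.} The eigenvalues of $\Om_\vep$ converge to those of the direct sum of the Neumann problem in $B$ and the problems $-v''=\mu v$, $v(0)=v'(\ell_j)=0$. We recall the usual argument. For the upper bound in the min-max principle, extend the eigenfunctions of $B$ to the teeth independently of $y$, and extend those of the teeth by zero. For the lower bound, take orthonormal eigenfunctions $\phi$ of $\Om_\vep$. The functions $\phi|_B$ and $\sqrt\vep\,\phi^j$ converge weakly in $H^1$ and strongly in $L^2$, so the limits remain orthonormal. The limits on the teeth are independent of $x$, and vanish at $y=0$ by \eqref{trace}. Lower semicontinuity gives the bound.

The eigenvalues of the teeth are $(2i-1)^2\xi_j^2$. By Lemma~\ref{lem:teeth} and the choice of $b$, we have $\alpha_k/10\le\mu_k\le10\alpha_k$ for $1\le k\le m$ and small $\vep$.

\emph{Step 2: absence of patterns.} Suppose that $u=u_\vep$ is a pattern in $\Om_\vep$ for $\lam=\lam_\vep\le\Lambda$, with $\vep\to0$. By \eqref{poin} and Step~1, we may assume $\lam\to\lam_0>0$. The quantity $e:=\|\nabla u\|^2$ is bounded, so $u|_B$ converges in $L^2$ to a solution of the Neumann problem in $B$. By \eqref{poin} and the choice of $b$, this limit is a constant in $Z$. Stability gives $\int f'(u)\le0$, which excludes $0$. By symmetry we may take the limit to be $1$.

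Testing \eqref{eq} with $u-1$ gives
\begin{equation}\label{e1}
e=\lam\int f(u)(u-1)\le C|\{u<0\}|,
\end{equation}
so $e\to0$. Let $R$ be $B$ or a tooth, and suppose $u_R\ge1/2$. Rescaling $R$ to the unit square and using the Sobolev--Poincar\'e inequality, we obtain
\begin{equation}\label{e2}
|\{u<0\}\cap R|\le16\int_R(u-u_R)^4\le C|R|^{-1}e^2.
\end{equation}
With $R=B$, these estimates give $e\le C(e^2+\vep)$, and hence $e=O(\vep)$.

It follows that $u^j$ is bounded in $H^1$ and converges in $L^2$ to a function $v(y)$. Testing with functions of $y$ on $R_j$ that vanish at $y=0$, we find $v''+\lam_0f(v)=0$ and $v'(\ell_j)=0$. By \eqref{trace}, $v(0)=1$. The quantity $\frac12(v')^2+\lam_0\int_0^vf$ is constant, and $\int_0^vf$ is largest at $v=\pm1$. Therefore $v'(0)=0$ and $v\equiv1$.

Consequently $|\{u<0\}\cap R_j|=o(\vep)$, and the preceding estimate improves to $e=o(\vep)$. Moreover, \eqref{e2} now applies to every tooth, so \eqref{e1} gives $e\le C\vep^{-1}e^2$. Thus $e=0$ for small $\vep$, a contradiction.
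\end{proof}

\section{Proofs of Theorems~\ref{thm:gap} and \ref{thm:sym}}\label{sec:p34}

\subsection{Solutions in a spectral gap}

Here $f$ satisfies only \eqref{f1}. We use the results of Sections~\ref{sec:pre}--\ref{sec:loc} for the auxiliary nonlinearity $u-u^3$. Assume
\[
\mu_{k-1}\le\delta^2\lam,\qquad\lam\le\delta^2\mu_k,
\]
where $\delta>0$ is small, depending only on $f$. We first recover $k$ chambers from the gap.

\begin{lem}\label{lem:chamb}
There are a partition $U_1,\dots,U_k$ of $\Om$ and nonzero $w_j\in\cK(U_j)$ with the following properties. Put $Y:=\operatorname{span}\{w_j\}$ and $\av\phi_j:=\|w_j\|^{-2}\int w_j^2\phi$. Then
\begin{align}
\|\nabla y\|^2&\le C\delta^2\lam\|y\|^2&&(y\in Y),\label{c1}\\
\|\nabla\psi\|^2&\ge\tfrac12\delta^{-2}\lam\|\psi\|^2&&(\psi\in H^1,\ \psi\perp Y\text{ in }L^2),\label{c2}\\
\av{|\nabla\phi|^2}_j&\ge\tfrac14\delta^{-2}\lam\,\big\langle(\phi-\av\phi_j)^2\big\rangle_j&&(\phi\in H^1\cap L^\infty).\label{c3}
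\end{align}
\end{lem}

\begin{proof}
Put $\mu:=\delta^2\lam$ and $\kappa:=4c_0^{-2}K\mu$. For small $\delta$, $N(\mu)=N(K\mu)=N(\kappa)=k$. Proposition~\ref{prop:loc} gives $P(K\mu)\ge k$. Hence there are $k$ disjoint sets $U_j$ with $N(K\mu,U_j)\ge1$, and we enlarge one of them to get a partition. By superadditivity, $P(\kappa,U_j)=1$. Proposition~\ref{prop:split} therefore provides a $\kappa$-bump $w_j$ in each $U_j$, and \eqref{cac} gives
\begin{equation}\label{c4}
\|\nabla(w_j\phi)\|^2\le\|w_j\nabla\phi\|^2+C\delta^2\lam\|w_j\phi\|^2.
\end{equation}
Taking $\phi=1$ proves \eqref{c1}.

Let $0\ne\psi\perp Y$. By the Cauchy--Schwarz inequality, $\cR\le C\delta^2\lam+\cR(\psi)$ on the $(k+1)$-dimensional space $Y\oplus\bbr\psi$. So $\mu_k\le C\delta^2\lam+\cR(\psi)$, which gives \eqref{c2}. For \eqref{c3}, apply \eqref{c2} and \eqref{c4} to $w_j(\phi-\av\phi_j)$, which is orthogonal to $Y$.
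\end{proof}

To construct the solutions, we embed \eqref{eq} in the family
\begin{equation}\label{shift}
\Delta u+\lam f(u+b)=0\quad\text{in }\Om,\qquad\partial_\nu u=0\quad\text{on }\partial\Om.
\end{equation}
Here $b$ is constant on each $U_j$ and $|b|\le R:=\max_{z\in Z}|z|$. Testing with $(\pm u-2R)_+$ shows that every solution satisfies $|u|\le2R$.

\begin{lem}\label{lem:label}
For every solution $u$ of \eqref{shift} there is a unique $\sigma\in Z^k$, called its label, such that $\av{|u+b-\sigma_j|}_j\le C\delta$ for all $j$.
\end{lem}

\begin{proof}
Testing with $w_j^2u$ and using \eqref{c1}, we get
\[
\|w_j\nabla u\|^2\le C\lam\|w_j\|^2+C\|\nabla w_j\|^2\le C\lam\|w_j\|^2.
\]
By \eqref{c3}, $\av{|u-\av u_j|}_j\le C\delta$. Testing with $w_j^2$ gives
\[
\lam\Big|\int f(u+b)w_j^2\Big|\le2\|\nabla w_j\|\,\|w_j\nabla u\|\le C\delta\lam\|w_j\|^2.
\]
Hence $|f(\av{u+b}_j)|\le C\delta$. The lemma follows because $Z$ is finite and $|f(z)|\ge c\dist(z,Z)$ for $|z|\le3R$.
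\end{proof}

\begin{lem}\label{lem:uniq}
For each $\sigma\in Z^k$, problem \eqref{shift} has at most one solution with label $\sigma$. Such a solution is nondegenerate and has Morse index $\#\{j;\ f'(\sigma_j)>0\}$.
\end{lem}

\begin{proof}
Let $u$ and $v$, possibly equal, be solutions with label $\sigma$. Put
\[
q:=\int_0^1f'\big(tu+(1-t)v+b\big)\,dt,\qquad Q(\phi):=\|\nabla\phi\|^2-\lam\int q\phi^2.
\]
Then $|q|\le C$ and $|\av q_j-f'(\sigma_j)|\le C\delta$. Let $Y_\pm$ be the span of those $w_j$ for which $\pm f'(\sigma_j)>0$. Since the $w_j$ are disjoint, $\pm\int qy^2\ge c\|y\|^2$ on $Y_\pm$. By \eqref{c1}, $Q$ is negative definite on $Y_+$.

For $y\in Y_-$ and $\psi\perp Y$, use $\|\nabla(y+\psi)\|^2\ge\frac12\|\nabla\psi\|^2-\|\nabla y\|^2$ together with \eqref{c1} and \eqref{c2}. This gives
\[
\lam^{-1}Q(y+\psi)\ge(c-C\delta^2)\|y\|^2-C\|y\|\|\psi\|+\big(\tfrac14\delta^{-2}-C\big)\|\psi\|^2.
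\]
For small $\delta$, the form $Q$ is thus positive definite on a complement of $Y_+$ in $H^1$. Hence $Q$ has trivial kernel and index $\dim Y_+$. Since $u-v$ lies in the kernel, $u=v$. Then $q=f'(u+b)$, and the other assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
It remains to show that every label $\sigma$ occurs when $b=0$. Let $b_t$ be equal to $t\sigma_j$ on $U_j$. Let $I$ be the set of $t\in[0,1]$ for which \eqref{shift} with $b=b_t$ has a solution with label $\sigma$. Since $f(b_1)=0$, the solution $u=0$ shows that $1\in I$.

Write \eqref{shift} as $u=(1-\Delta)^{-1}(u+\lam f(u+b_t))$ in $L^\infty(\Om)$. By Lemma~\ref{lem:label}, the label is locally constant on the set of solutions $(t,u)$. Compactness of the resolvent and the bound $|u|\le2R$ show that $I$ is closed. Lemma~\ref{lem:uniq}, the Fredholm alternative and the implicit function theorem show that $I$ is open in $[0,1]$. Therefore $0\in I$.
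\end{proof}

\subsection{The secondary bifurcation}\label{sec:sym}

We work in the setting of Theorem~\ref{thm:sym}. Write $A:=-\Delta$, and let $\av\cdot$ be the mean over $\Om$. The set $\Om_+$ is connected.

For $\lam>\mu_1$, minimizing the energy among odd functions gives a solution $u$ that is positive in $\Om_+$. Any such $u$ is a ground state of $A+\lam(u^2-1)$ on odd functions, so this operator is nonnegative there. If $v$ is another such solution, it follows that $\av{(u^2-v^2)v^2}\ge0$ and $\av{(v^2-u^2)u^2}\ge0$. Adding these gives $u=v$. It also follows that
\[
\cL:=A+\lam(3u^2-1)
\]
is positive definite on odd functions. Hence $u=u_\lam$ is smooth in $\lam$.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The eigenvalue $\mu_1$ is simple, so $A\ge\mu_2$ on even functions of mean zero. For $\lam<\mu_2$, the operator $\cL\ge A-\lam$ therefore has at most one nonpositive eigenvalue. It suffices to follow its principal eigenvalue $e(\lam)$, which is simple and smooth in $\lam$.

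\emph{Step 1: the sign of $e$ at both ends.} Put $m:=\av{u^2}$. Then
\begin{equation}\label{mom}
\mu_1m\le\av{|\nabla u|^2}=\lam\big(m-\av{u^4}\big)\le\lam m(1-m).
\end{equation}
If $e(\lam)\ge0$, the test function $1$ gives $m\ge1/3$, and so $\lam\ge\frac32\mu_1$.

Let $C_3$ be the constant of Theorem~\ref{thm:gap}, and let $C_3\mu_1\le\lam\le\mu_2/C_3$. There are exactly two patterns $\pm v$, so $v$ is even or odd. By \eqref{poin}, an even solution is constant. Thus $v$ is odd. If it changed sign in $\Om_+$, its positive and negative parts in the two halves of $\Om$ would give $P(\lam)\ge4$, whereas $N(\lam)=2$. Hence $v=\pm u_\lam$ and $e(\lam)>0$.

It follows that $e$ has a zero in $(\mu_1,\mu_2/C_3]$, and that all its zeros there lie in $[\frac32\mu_1,C_3\mu_1]$.

\emph{Step 2: the position of a zero.} Let $\lam$ be such a zero, and put $\eta:=\mu_1/\mu_2$. Let $\varphi>0$ be the principal eigenfunction, with $\av{\varphi^2}=1$. It is even and satisfies $|A\varphi|\le2\lam\varphi$. Therefore
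\[
\av{(\varphi-1)^2}=O(\eta^2),\qquad\av{|\nabla\varphi|^2}=O(\lam\eta),
\]
with absolute implied constants. From $\av{(1-3u^2)\varphi}=0$ we get $m=\frac13+O(\eta)$. Since $u^2$ is even and $\av{|\nabla u^2|^2}\le4\lam$, we have $\av{u^4}=m^2+O(\eta)$. Since $|Au|\le\lam$, expansion in eigenfunctions gives $\av{|\nabla u|^2}\le\mu_1m+\lam^2/\mu_2$. The identity in \eqref{mom} now yields $\lam\le\frac32\mu_1(1+O(\eta))$.

\emph{Step 3: the slope at a zero.} The odd function $z:=\lam\,\partial_\lam u_\lam$ satisfies $\cL z=\lam f(u)=Au$. The right side is nonnegative in $\Om_+$, and $\cL$ is positive definite on odd functions. Hence $z\ge0$ in $\Om_+$. There we then have
\[
(A+2\lam)z=Au+3\lam(1-u^2)z\ge Au,
\]
so that $z\ge z_0:=(A+2\lam)^{-1}Au$ in $\Om_+$. Note that $|z_0|\le1$. Using Step~2, we obtain
\begin{align*}
e'(\lam)&=-\lam^{-1}\av{|\nabla\varphi|^2}+6\av{uz\varphi^2}\\
&\ge6\av{uz_0}-O(\eta)\ge\frac{6m\mu_1}{\mu_1+2\lam}-O(\eta).
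\end{align*}
This is positive when $\eta$ is below an absolute constant.

Thus $e$ has exactly one zero $\lam^*$ in $(\mu_1,\mu_2/C_3]$, and (i) and (ii) follow for large $C$. At $\lam^*$ the kernel of $\cL$ is spanned by $\varphi$, and $e'(\lam^*)\ne0$. These are the simplicity and transversality hypotheses of the Crandall--Rabinowitz theorem \cite[Theorem~1.7]{CR71}, which gives (iii).
\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{lem:sub} and \ref{lem:T}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
It suffices to use bounded test functions $\zeta\ge0$. For (i), let $w_1,w_2$ be subsolutions, and put $\chi:=\min\{1,(w_1-w_2)_+/\delta\}$. Test the two inequalities with $\zeta\chi$ and $\zeta(1-\chi)$, and add them. Since $\nabla(w_1-w_2)\cdot\nabla\chi\ge0$,
\[
\int\big(\chi\nabla w_1+(1-\chi)\nabla w_2\big)\cdot\nabla\zeta
\le\lam\int\big(\chi g(w_1)+(1-\chi)g(w_2)\big)\zeta.
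\]
Letting $\delta\to0$ proves (i). The same computation with $w_1=w$ and $w_2=0$ proves (ii), because then $\zeta\chi\in H(U)$.

For (iii), use the identity $|\nabla(h\phi)|^2=h^2|\nabla\phi|^2+\nabla w\cdot\nabla(h\phi^2)$, test with $h\phi^2$, and note that $g(w)\le Lh$ by \eqref{g}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:T}]
The function $Lv+g(v)$ is nondecreasing on $[0,1]$, with values in $[0,L]$. Testing \eqref{T} with $(-Tv)_+$ and $(Tv-1)_+$ gives $0\le Tv\le1$. For $v\le\tilde v$, testing the difference of the two equations with $(Tv-T\tilde v)_+$ gives $Tv\le T\tilde v$. Furthermore,
\[
\int\big(\nabla(Tv-v)\cdot\nabla\zeta+L\lam(Tv-v)\zeta\big)=-E'(v)\zeta.
\]
Taking $\zeta=(Tv-v)_+$ or $\zeta=(v-Tv)_+$ completes the proof of (i).

For (ii), observe that $Tv$ minimizes over $H(U)$ the strictly convex functional
\[
E_v(w):=\int\Big(\frac12|\nabla w|^2+\lam W(v)-\lam g(v)(w-v)+\frac{L\lam}2(w-v)^2\Big).
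\]
By Taylor's formula, $E\le E_v$ on $\cK(U)$, with equality at $v$. Both assertions follow.
\end{proof}

\end{document}
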